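\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\val}{\mathsf{val}}

\title{Parameterized Byzantine Counting\\ with a Constant Number of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider synchronous counting, also known as self-stabilizing Byzantine
digital clock synchronization, with a parametric number $n$ of processes and a
parametric number $f$ of faults. For a linear number of faults, the best known
deterministic algorithms store $O(\log^2 f)$ bits per process, and Lenzen,
Rybicki and Suomela asked whether substantially fewer bits suffice. We show that
a constant number does. For every $\varepsilon>0$ and all
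$f\le(1/3-\varepsilon)n$, there is a deterministic counter modulo $2$ that
stabilizes in $O(f+1)$ rounds and whose number of states per process depends only
on $\varepsilon$. Both bounds are optimal up to factors that depend on
$\varepsilon$. We
replicate a network of fixed size, and we arrange the copies in a hierarchy of
token rings of which each process maintains only four levels. Finally, we show
that four states per process are enough to tolerate $\Omega(n)$ faults.
\end{abstract}

\section{Introduction}

In synchronous counting, $n$ processes that share a common beat have to agree on
a numbering of the beats modulo $c$. They start in arbitrary states, and up to $f$
of them are Byzantine. For $c=2$, with $o_i$ the output of process $i$, this is
the parameterized specification
\[
\forall\, i,j \text{ correct}.\quad
\mathsf{F}\,\mathsf{G}\,\bigl((o_i\leftrightarrow o_j)\wedge
(o_i\leftrightarrow\mathsf{X}\,\neg o_i)\bigr).
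\]
A counter supplies the round numbers that most synchronous fault-tolerant
protocols take for granted. In the standard model, each process broadcasts its
state in every round. The number of states therefore measures both memory and
communication.

Jacobs and Bloem~\cite{JB14} obtain implementations whose number of states does
not depend on the size of the network. They solve an instance of fixed size, the
\emph{cutoff}, and replicate the solution. In token-passing networks this works
because the processes outside the small instance matter only through the way they
pass the token. For counting, a cutoff is available as long as $f$ is fixed, since
additional processes can copy the majority of a small network. Counters with very
few states have been synthesized in this way for $f=1$~\cite{DHJ16,BBJ16}.

If $f$ grows with $n$, the adversary can corrupt any small network entirely. The
most compact known algorithms then use a recursion in which every process takes
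part in about $\log f$ counters at once, and they store $O(\log^2 f)$
bits~\cite{LRS17}. Lenzen, Rybicki and Suomela~\cite{LRS15} asked whether
deterministic algorithms can use substantially fewer bits.

We show that the number of states need not grow at all. For every fixed
$\varepsilon>0$ and all $f\le(1/3-\varepsilon)n$, we construct a counter modulo $c$
with $O(\log c)$ bits per process that stabilizes in $O(f+1)$ rounds
(Theorem~\ref{thm:main}). If the fraction of faults is a sufficiently small
constant, four states suffice for $c=2$ (Theorem~\ref{thm:four}).

The construction has two parts. First, we replicate an
agreement protocol for a network whose size depends only on $\varepsilon$. This
reduces the problem to networks in which at most one process in a thousand is
faulty. Second, we divide such a network into blocks of size $1,2,4,\dots$ and
treat each block as a token ring. To synchronize, a block needs fair token passing,
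and it does not matter how the rest of the network provides it. One adjacent level
of the hierarchy is enough for this, so distant levels can be forgotten. The
hierarchy thus has a cutoff of its own: each process maintains four levels. The
cutoff theorems used in~\cite{JB14} do not cover faults, and we prove both
reductions directly.

The main difficulty is that a process can store neither the value of a counter nor
the number of a level. It has to read both from the states of the others, which
are initially arbitrary. We solve this with error-correcting codes, and with a rule
that lets a damaged level rebuild the level \emph{below} it.

\subsubsection*{Related Work.}
Dolev and Welch~\cite{DW04} count with a constant number of states, using
randomization and exponential expected time. Dolev and Hoch~\cite{DH07} give a
deterministic algorithm with linear stabilization time and $O(f\log f)$ bits.
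Lenzen, Rybicki and Suomela reduce this to $O(\log^2f/\log\log f)$ bits for
$f=n^{1-o(1)}$~\cite{LRS15} and to $O(\log^2 f)$ bits for $f<n/3$~\cite{LRS17}.
Lenzen and Rybicki~\cite{LR19} reduce the size of messages, as opposed to states,
to $O(\log f)$ bits. For $f=1$, Dolev et al.~\cite{DHJ16} show that three states
suffice if $n\ge4$ and two if $n\ge6$. To our knowledge, no deterministic counter
with a bounded number of states was known for unbounded $f$. Counting solves
consensus~\cite{DHJ16}, so it requires $f<n/3$~\cite{PSL80} and $\Omega(f)$
rounds~\cite{FL82}. Unlike~\cite{DH07,LRS17,LR19}, our result needs the slack
$\varepsilon$ and does not cover $n=3f+1$.

Several of our ingredients are classical. Cutoffs for token-passing systems are
due to Emerson and Namjoshi~\cite{EN03} and Clarke et al.~\cite{CTTV04}. Agreement
with a rotating token is the phase king method of Berman, Garay and
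Perry~\cite{BGP89}, and the use of smaller counters to choose the king comes
from~\cite{LRS15,LRS17}. Committees as virtual processes go back to
Bracha~\cite{Bra87}, and staggered copies of a protocol are used
in~\cite{DH07,BDH08}. G\'acs~\cite{Gac01} maintains an unbounded coded hierarchy
with finite-state cells, in the different setting of random noise.

\section{Preliminaries}

\subsection{Fault-Tolerant Systems}

\subsubsection*{Algorithms.}
An \emph{algorithm} with $b$ bits for the processes $0,\dots,n-1$ has the set of
states $X=\{0,1\}^b$. Each process $i$ has a transition function
$g_i\colon X^n\to X$ and an output function $h_i\colon X\to\bbZ_c$. These
functions may depend on $n$ and $f$. A process has no memory apart from its state.

\subsubsection*{Executions.}
Fix a set $F$ of \emph{faulty} processes. The others are \emph{correct}. A
\emph{configuration} $x$ assigns a state to each correct process. A \emph{view} of
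$x$ is a vector $y\in X^n$ that agrees with $x$ outside $F$. An \emph{execution} is
a sequence of configurations $x^0,x^1,\dots$ such that for every $t$ and every
correct $i$ we have $x^{t+1}_i=g_i(y)$ for some view $y$ of $x^t$. The view may
depend on $i$ and $t$, and $x^0$ is arbitrary.

\subsubsection*{Counters.}
An algorithm is an \emph{$f$-resilient $c$-counter with stabilization time $T$} if
for every execution with $|F|\le f$ there is an $a\in\bbZ_c$ such that
$h_i(x^t_i)=a+t$ for all $t\ge T$ and all correct $i$. This is the model
of~\cite{DHJ16,LRS15}.

\subsection{Agreement by Token Passing}

We recall one phase of the phase king protocol, which we call an \emph{exchange}.

\begin{lem}[\cite{BGP89}]\label{lem:king}
Consider $k$ processes, fewer than $k/3$ of them faulty. Each holds a value in
$\bbZ_c$ and names some process as the token holder. There is a procedure with
three rounds and $O(\log c)$ bits per process such that:
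\begin{enumerate}[label=\alph*)]
\item if all correct processes start with the same value, they end with it;
\item if they all name the same correct holder, they end with a common value.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e=\lfloor(k-1)/3\rfloor$. In the first round, a process proposes a value if it
sees it at least $k-e$ times. Since $k-2e>e$, all proposals of correct processes
are equal. In the second round, a process adopts the value that it sees proposed
more than $e$ times, or $0$ if there is none. It becomes firm if it sees at least
$k-e$ such proposals. In the third round, every process that is not firm adopts the
value of its holder. In case a), all correct processes become firm. For b), if a
correct process is firm, then more than $e$ correct processes proposed its value,
so the holder has adopted the same value.
\end{proof}

\section{Parameterized Counting}
\label{sec:param}

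In this section, we state the main result and reduce it to the construction of a
\emph{shared clock}. This is a counter whose value is stored by the network as a
whole, and which has to tolerate only a small fraction of faults.

\begin{thm}\label{thm:main}
For every $0<\varepsilon<1/3$ there is a constant $K$ such that for all $n\ge1$,
$f\le(1/3-\varepsilon)n$ and $c\ge2$, there is an $f$-resilient $c$-counter for $n$
processes with at most $K\log_2c$ bits and stabilization time at most $K(f+1)$.
\end{thm}

At least $\log_2c$ bits are needed to produce $c$ different outputs. The bound on
the number of bits is therefore optimal up to the factor $K$.

\subsection{Definitions}

\subsubsection*{Periodic Algorithms.}
In an algorithm with \emph{period} $D$, process $i$ has transition functions
$g_{i,0},\dots,g_{i,D-1}$, and it uses $g_{i,\,t\bmod D}$ to obtain $x_i^{t+1}$.
The rounds from time $kD$ to time $(k+1)D$ form a \emph{cycle}. Such an algorithm
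\emph{counts cycles} modulo $c$ after $T$ cycles if in every execution there is an
$a$ with $h_i(x_i^{kD})=a+k$ for all $k\ge T$ and all correct $i$.

\subsubsection*{Split Executions.}
In a \emph{split execution}, the adversary may choose a separate view for every
bit. That is, each bit of $x_i^{t+1}$ is the corresponding bit of the result of the
transition function on some view of $x^t$. Every execution is a split execution.

\subsubsection*{Shared Clocks.}
A \emph{shared clock} for $N$ processes is a periodic algorithm, without outputs,
together with a function $\val\colon X^N\to\bbZ_{2N}$. We require that for every
split execution with $|F|\le N/1000$ there is an $a$ such that
\[
\val(y)=a+k\qquad\text{for all $k\ge5N$ and all views $y$ of $x^{kD}$.}
\]
Section~\ref{sec:clock} proves the following.

\begin{thm}\label{thm:clock}
For every power of two $N$, there is a shared clock for $N$ processes with $184$
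bits and period $1200$.
\end{thm}

\subsection{Reduction to Periodic Algorithms}

A periodic algorithm knows the time modulo $D$, which is the kind of knowledge a
counter is supposed to create. For constant $D$, we can nevertheless assume it.

\begin{lem}\label{lem:period}
Suppose an algorithm with period $D$ and $b$ bits counts cycles modulo $c$ after $T$
cycles, in the presence of at most $f$ faults. Then there is an $f$-resilient
$c$-counter with $Db+(D-1)\lceil\log_2c\rceil$ bits and stabilization time $D(T+1)$.
If the first algorithm is correct in split executions, so is the second.
\end{lem}

\begin{proof}
Process $i$ stores states $u_0,\dots,u_{D-1}$ of the periodic algorithm. In every
round and for every $j$, it computes the new $u_{(j+1)\bmod D}$ by applying
$g_{i,j}$ to the components $u_j$ of its view. For each $0\le r<D$, the components
$u_{t\bmod D}$ at the times $r+t$, for $t\ge0$, form an execution of the periodic
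algorithm, or a split execution if the given execution is split. Hence at every time
$t\ge DT$, all correct processes have the same value $z_t=h_i(u_0)$, and
$z_{t+D}=z_t+1$.

Each process also stores its previous $D-1$ values of $h_i(u_0)$. It outputs
$z_t+z_{t-1}+\dots+z_{t-D+1}$. From time $D(T+1)$ on, this sum is common to all
correct processes, and in each round it increases by $z_{t+1}-z_{t-D+1}=1$.
\end{proof}

\subsection{Reduction to Shared Clocks}

We now let a network of the fixed size $m=\lceil2000/\varepsilon^2\rceil$ simulate
each process of a shared clock. A \emph{committee} consists of $m$ \emph{seats},
each assigned to one of the $n$ processes. It is \emph{sound} if fewer than $m/3$ of
its seats belong to faulty processes. Let $N$ be the power of two with
$n/\varepsilon\le N<2n/\varepsilon$.

\begin{lem}\label{lem:committees}
There are $N$ committees such that every process has at most
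$m\lceil2/\varepsilon\rceil$ seats, and for every $F$ with
$|F|\le(1/3-\varepsilon)n$, at most $N/1000$ committees are not sound.
\end{lem}

\begin{proof}
Choose independent uniform permutations $\pi_1,\dots,\pi_m$ of $\{0,\dots,N-1\}$,
and give seat $j$ of committee $u$ to process $\pi_j(u)\bmod n$. The bound on the
number of seats is immediate. Fix $F$ and a set $U$ of more than $N/1000$
committees. The fraction of numbers below $N$ whose residue lies in $F$ is at most
$(1/3-\varepsilon)(1+\varepsilon)\le1/3-2\varepsilon/3$. The seats of $U$ consist of
$m$ independent samples without replacement, each of size $|U|$. By Hoeffding's
inequality, which applies to such samples~\cite{Hoe63}, a third or more of these
seats are faulty with probability at most
\[
\exp\bigl(-2(2\varepsilon/3)^2m|U|\bigr)\le e^{-16N/9}<4^{-N}.
\]
There are at most $2^{n+N}\le4^N$ pairs $(F,U)$, so some choice of permutations
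avoids all these events.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:clock}]
All implicit constants may depend on $\varepsilon$. We first construct a periodic
algorithm. Every seat of committee $u$ stores a copy of the state of process $u$ of
the shared clock. One round of the clock is simulated in $1+3m$ rounds:
\begin{enumerate}
\item Each seat forms a vector $y$ by taking, for every committee, the state that
most of its seats display. It applies the transition function of $u$ to $y$.
\item For all bits of the result in parallel, the committee runs $m$ exchanges, with
each seat holding the token once.
\end{enumerate}
By Lemma~\ref{lem:king}, the correct seats of a sound committee end with a common
state. Since a bit has only two values, part a) of that lemma implies that each bit
of this state was computed in the first round by some correct seat. Once the correct
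seats of every sound committee agree, each vector $y$ formed by a correct process
contains the true states of all sound committees. From the second cycle on, we thus
simulate a split execution of the clock, in which the faulty processes are the
committees that are not sound. There are at most $N/1000$ of them.

Every process also holds an output value $z\in\bbZ_c$. We append to each cycle one
exchange on $z$ among all $n$ processes, after which $z$ is incremented. In this
exchange, a process forms $y$ as above and names $\val(y)\bmod n$ as the holder.
After $5N+1$ cycles, all correct processes name the same holder. During the next
$2N\ge n$ cycles, $\val(y)$ takes all values, so some holder is correct. From then
on the algorithm counts cycles, by Lemma~\ref{lem:king}. It has $O(\log c)$ bits and
period $O(1)$. Lemma~\ref{lem:period} yields a counter with $O(\log c)$ bits and
stabilization time $O(n)$.

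To obtain time $O(f+1)$, we run this counter on the first
$n'=\max\{1,\lceil f/(1/3-\varepsilon)\rceil\}\le n$ processes only. As
in~\cite{DHJ16}, every other process sets its output to one plus the majority of
their outputs.
\end{proof}

\section{Shared Clocks with a Bounded Number of Levels}
\label{sec:clock}

In this section, we prove Theorem~\ref{thm:clock}. Let $N=2^L$ and $|F|\le N/1000$.
We have made no attempt to optimize the constants.

\subsection{Definitions}

\subsubsection*{Blocks.}
For $0\le\ell\le L$, the \emph{blocks of level $\ell$} are the sets
$\{p2^\ell,\dots,(p+1)2^\ell-1\}$ with $0\le p<2^{L-\ell}$. Each of them will try to
run a clock with values in $\bbZ_{2^{\ell+1}}$. A block is \emph{good} if at most a
tenth of its members are faulty. On every level, at least $99\%$ of the blocks are
good.

\subsubsection*{Codes.}
Let $\Gamma=\{0,1\}^{20}$. For every level $\ell$, we fix a map
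$E_\ell\colon\bbZ_{2^{\ell+1}}\to\Gamma^{2^\ell}$ such that the codewords of
different values agree in at most a tenth of their positions. Such a map can be
chosen greedily. For length $k=2^\ell$, at most $2^k|\Gamma|^{0.9k}$ words agree with
a given word in more than $k/10$ positions. We therefore find at least
$|\Gamma|^{0.1k}/2^k=2^k\ge2k$ codewords.

\subsubsection*{Slots.}
Each process has four \emph{slots}. A slot is blank or holds an element of
$\Gamma^2$, and takes $41$ bits. Level $\ell$ uses slot $\ell\bmod4$. To record that
its block of level $\ell$ has the value $v$, process $i$ stores in this slot
\[
w_\ell(v,i)=\bigl(E_L(\ell)_i,\ E_\ell(v)_{i\bmod2^\ell}\bigr).
\]
We call the first component the \emph{tag}.

\subsubsection*{Support and Weight.}
For a view $y$ and a block $B$ of level $\ell$, let $s_y(B,v)$ be the fraction of
members $i$ of $B$ whose slot $\ell\bmod4$ holds $w_\ell(v,i)$. The \emph{support}
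of $B$ is $s_y(B)=\max_vs_y(B,v)$, and $\val_y(B)$ is the least $v$ that attains the
maximum. The \emph{weight} $\mu_y(\ell)$ is the average support of the blocks of
level $\ell$. For a configuration $x$, we define $s_x$ and $\mu_x$ in the same way,
treating the slots of faulty processes as blank.

For every view $y$ of $x$, every good block $B$ and every level $\ell$, we have
\begin{equation}\label{eq:views}
s_x(B)\le s_y(B)\le s_x(B)+0.1,\qquad
\mu_x(\ell)\le\mu_y(\ell)\le\mu_x(\ell)+0.001.
\end{equation}
For every block $B$, values $v\ne v'$, and levels $\ell\ne\ell'$ that use the same
slot, the codes give
\begin{equation}\label{eq:codes}
s_y(B,v)+s_y(B,v')\le1.1,\qquad \mu_y(\ell)+\mu_y(\ell')\le1.1.
\end{equation}

A block $B$ \emph{shows} $v$ in $x$ if $s_x(B,v)\ge0.6$. By~\eqref{eq:codes}, we then
have $\val_y(B)=v$ in every view $y$. The block is \emph{synchronized} on $v$ if all
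its correct members $i$ hold $w_\ell(v,i)$. A good synchronized block has support at
least $0.9$.

A level $\ell$ is \emph{present} in $x$ if $\mu_x(\ell)\ge0.599$.
By~\eqref{eq:codes}, at most one level per slot is present, and in every view it is
the unique heaviest level of its slot.

\subsubsection*{Drivers.}
The token of a block is moved by other blocks, its \emph{drivers}. For adjacent
levels $\ell$ and $\ell'$, we give each block of level $\ell$ a list of $200$ blocks
of level $\ell'$ such that:
\begin{enumerate}[label=(D)]
\item For every set $S$ of at least half of the blocks of level $\ell'$, at least
$98\%$ of the blocks of level $\ell$ have a driver in $S$.
\end{enumerate}
Independent uniform choices work with positive probability. Indeed, if level $\ell$
has $k$ blocks, then level $\ell'$ has at most $2k$. There are at most $2^{3k}$ ways
to choose $S$ and a set of more than $k/50$ blocks of level $\ell$. All drivers of
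the latter set avoid $S$ with probability at most $2^{-4k}$.

We write $B_0,\dots,B_{199}$ for the drivers of $B$ on level $\ell-1$, and
$B_{200},\dots,B_{399}$ for those on level $\ell+1$. They are undefined if that level
does not exist.

\subsection{The Algorithm}

A cycle consists of $400$ \emph{steps} of three rounds each. From now on we measure
time in steps, and $x_t$ is the configuration at the start of step $t$. Let $d_t=1$
if $t\equiv399\pmod{400}$, and $d_t=0$ otherwise. Slots change only in the third
round of a step. Below, $y$ denotes the view from which the bit in question is
computed.

\subsubsection*{Round 1: Choosing the Levels.}
For each slot, process $i$ stores three flags. They say whether the heaviest level
of the slot has weight $\mu_y$ at least $0.6$, at least $0.7$, and at least $0.96$.
If so, $i$ finds this level \emph{visible}, \emph{viable}, and \emph{complete},
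respectively. The flags of a slot that no level uses are not set.

If a flag is set, then by~\eqref{eq:views} the level is present in $x_t$. The process
can therefore recover its number from any view in the next two rounds, always with
the same result. So the following notions need no further memory, and they do not
depend on those views. Let $\lambda_i$ be the highest level that $i$ finds visible,
or $0$ if there is none. Then process $i$
\begin{itemize}
\item \emph{serves} the levels $\ell\in\{0,\dots,L\}$ with
$\lambda_i-2\le\ell\le\lambda_i+1$;
\item \emph{feeds} a served level $\ell$ if $\ell=0$, or it finds $\ell-1$ complete,
or it finds $\ell+1$ visible;
\item \emph{keeps} a served level $\ell$ if it feeds $\ell$ or finds $\ell$ viable.
\end{itemize}
The served levels use different slots.

\subsubsection*{Round 2: Voting.}
For each served level $\ell$, let $B$ be the block of that level that contains $i$.
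The process stores two bits with the slot of $\ell$. It is \emph{sure} if
$s_y(B)\ge0.8$, and it \emph{votes yes} if $s_y(B)\ge0.7$.

\subsubsection*{Round 3: Writing.}
Number the members of $B$ from $0$. The \emph{token holder} of $B$ in step $t$,
according to $y$, is the member with number
\[
\val_y(B_{t\bmod400})\bmod2^\ell,
\]
or member $0$ if this driver is undefined. For each served level $\ell$, process $i$
applies the first rule that fits:
\begin{enumerate}[label=(W\arabic*)]
\item If $i$ keeps $\ell$ and is sure, it stores $w_\ell(\val_y(B)+d_t,i)$.
\item If $i$ feeds $\ell$, it reads the holder's vote for slot $\ell\bmod4$. It
stores $w_\ell(\val_y(B)+d_t,i)$ if the vote is yes, and $w_\ell(0,i)$ otherwise.
\item Otherwise, it blanks the slot.
\end{enumerate}
Slots without a served level are also blanked. If (W1) or (W2) applies, we say that
$i$ \emph{writes} level $\ell$.

In a split execution, the second component of a slot may be a mixture of bits
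obtained from different views. The choice of the rule and the tag are unaffected,
since they do not depend on the views of the third round.

The algorithm has period $1200$ and uses $4\cdot(41+3+2)=184$ bits. The value of the
shared clock is $\val(y)=\val_y(B)$, where $B$ is the only block of level $L$.

\begin{exa}
Suppose that there are no faults, that about $80\%$ of the blocks of some level $k$
with $4\le k<L$ are synchronized, and that everything else is blank. Level $k$ is
viable, so it survives. It is not complete, so it does not cause level $k+1$ to be
fed. If levels were fed only from below, the system would be stuck. Instead, level
$k$ builds level $k-1$, which becomes complete by~(D). Level $k-1$ then repairs level
$k$, and level $k$ builds level $k+1$.
\end{exa}

\subsection{Token Passing between Adjacent Levels}

Fix a split execution. We begin with a single block.

\begin{lem}\label{lem:block}
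Let $B$ be a good block of level $\ell$, and consider step $t$.
\begin{enumerate}[label=\alph*)]
\item If a correct member of $B$ serves $\ell$ and is sure, then $s_{x_t}(B)\ge0.7$.
\item If all correct members keep $\ell$ and $s_{x_t}(B,v)\ge0.8$, then $B$ is
synchronized on $v+d_t$ in $x_{t+1}$.
\item If all correct members feed $\ell$ and all views name the same correct token
holder, then $B$ is synchronized in $x_{t+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part a) follows from~\eqref{eq:views}. In b), all correct members are sure and $B$
shows $v$, so (W1) gives the claim.

For c), suppose first that the holder votes yes. Then $s_{x_t}(B)\ge0.6$, so $B$
shows some value $v$. Each correct member $i$ stores $w_\ell(v+d_t,i)$, by (W1) or by
(W2). If the holder does not vote yes, then $s_{x_t}(B)<0.7$. By a), no correct
member is sure, and each of them stores $w_\ell(0,i)$.
\end{proof}

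A block \emph{ticks} during an interval of steps if it shows a value $v_t$ at the
start of each step $t$ of the interval, and $v_{t+1}=v_t+d_t$ whenever $t$ and $t+1$
both belong to the interval. In a configuration, we call a level
\begin{itemize}
\item \emph{stable} if its weight is at least $0.7$, and at least $3/4$ of its blocks
are good and have support at least $0.8$;
\item \emph{full} if at least $97\%$ of its blocks are good and synchronized.
\end{itemize}

\begin{lem}\label{lem:stable}\leavevmode
\begin{enumerate}[label=\alph*)]
\item If a level is full in $x_t$, all correct processes find it complete in step $t$.
\item If some correct process finds a level complete in step $t$, it is stable in
$x_t$.
\item As long as all correct processes serve it, a stable level remains stable and
at least $3/4$ of its blocks tick. If it is full, it also remains full.
\end{enumerate}
\end{lem}

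\begin{proof}
A full level has weight at least $0.97-0.001>0.96$, which gives a).

In b), the weight in $x_t$ is at least $0.959$. The fraction of blocks with support
below $0.8$ is therefore at most $0.041/0.2=0.205$. After removing the blocks that
are not good, a fraction of at least $0.785$ remains.

In c), all correct processes find the level viable and hence keep it. By
Lemma~\ref{lem:block}~b), every good block with support at least $0.8$ advances its
value by $d_t$ and becomes synchronized. The new weight is at least
$0.75-0.001>0.7$. The claim follows by induction on the steps.
\end{proof}

In particular, full levels are stable. The next lemma is the reason why distant
levels can be forgotten. Let $\tau_\ell=400\cdot2^\ell$.

\begin{lem}\label{lem:build}
Suppose that all correct processes feed level $\ell$ during $\tau_\ell$ consecutive
steps, and that at least half of the blocks of one adjacent level tick during these
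steps. Then level $\ell$ is full afterwards. Level $0$ is full after any single step
in which all correct processes serve it.
\end{lem}

\begin{proof}
By~(D), at least $97\%$ of the blocks $B$ of level $\ell$ are good and have a ticking
driver $B_j$. Fix such a block. The interval contains $2^\ell$ steps
$t\equiv j\pmod{400}$. In each of them, all views name the same token holder of $B$.
From one of these steps to the next, the value of $B_j$ increases by one, and its
modulus is a multiple of $2^\ell$. The token therefore visits every member of $B$,
including a correct one. By Lemma~\ref{lem:block}~c), $B$ becomes synchronized. By
Lemma~\ref{lem:block}~b), it stays synchronized until the end of the interval.

Level $0$ is fed whenever it is served. Each correct process is a good block of that
level and is its own token holder, so Lemma~\ref{lem:block}~c) applies at once.
\end{proof}

\subsection{Stabilization}

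It remains to show that the processes come to serve the same levels, and that they
move up to level $L$. Let $M(t)$ be the highest level that is present in $x_t$, or
$0$ if there is none. In step $t$, every correct process has $\lambda_i\le M(t)$.

\begin{lem}\label{lem:top}\leavevmode
\begin{enumerate}[label=\alph*)]
\item If level $\ell$ is present in $x_{t+1}$, then some correct process writes it in
step $t$.
\item If $M(t+1)>M(t)$, then $M(t+1)=M(t)+1$, and level $M(t)$ is stable in $x_t$.
\end{enumerate}
\end{lem}

\begin{proof}
At most four levels are present in $x_t$, so $\lambda_i$ takes at most five values on
correct processes. Hence they write at most five different levels into the slot of
$\ell$. The tags of any level other than $\ell$ coincide with those of $\ell$ at no
more than $N/10$ processes. If no correct process writes $\ell$, its weight in
$x_{t+1}$ is thus at most $0.5$. This proves a).

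For b), let $\ell=M(t+1)\ge1$. By a), some correct process keeps $\ell$ in step $t$.
Neither $\ell$ nor $\ell+1$ is present in $x_t$, so this process must find $\ell-1$
complete. By Lemma~\ref{lem:stable}~b), level $\ell-1$ is stable in $x_t$. In
particular it is present, so $\ell-1=M(t)$.
\end{proof}

We call level $k$ an \emph{anchor} at time $t$ if it is stable in $x_t$ and
$M(t)\le k+1$. We show first that an anchor appears, and then that anchors rise.

\begin{lem}\label{lem:first}
There is an anchor at some time $t\le400N$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:top}~b), $M$ does not increase as long as there is no anchor. If
$M(t)=0$, all correct processes serve level $0$ in step $t$. This level is then full
in $x_{t+1}$, and $M(t+1)\le1$, so it is an anchor at time $t+1$. Since
$1+\sum_{k=1}^L\tau_{k-1}\le400N$, it suffices to refute the following assumption:
for some $k\ge1$, some $t$ and $t'=t+\tau_{k-1}$, we have $M=k$ and no anchor at all
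times from $t$ to $t'$.

Consider a step $r$ with $t\le r<t'$. Level $k-1$ is not stable, as it would be an
anchor. By Lemma~\ref{lem:stable}~b), no correct process finds it complete. No level
above $k$ is present. Therefore no correct process feeds level $k$.

By Lemma~\ref{lem:top}~a), some correct process nevertheless writes level $k$, so it
finds this level viable. By~\eqref{eq:views}, $\mu_{x_r}(k)\ge0.699$. Consequently
\emph{every} correct process finds level $k$ visible, has $\lambda_i=k$, serves level
$k$ and feeds level $k-1$.

Level $k$ is present in $x_{t'}$. Hence a fraction of at least $0.599-0.01>1/2$ of its
blocks are good and have a correct member whose slot $k\bmod4$ is not blank in
$x_{t'}$. We claim that each such block $B$ ticks during the steps $t,\dots,t'-1$.

Since level $k$ is served but not fed, a correct member whose slot is not blank in
$x_{r+1}$ has applied (W1) in step $r$. By Lemma~\ref{lem:block}~a), we get
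$s_{x_r}(B)\ge0.7$. Thus $B$ shows a value $v_r$ in $x_r$, and it has a correct
member whose slot is not blank in $x_r$. By backward induction, this holds for all
$t\le r<t'$. Moreover, in $x_{r+1}$ the slot of every correct member $i$ is blank or
holds $w_k(v_r+d_r,i)$. Any value other than $v_r+d_r$ is then matched by at most a
tenth of $B$. So $v_{r+1}=v_r+d_r$ whenever $r+1<t'$, which proves the claim.

By Lemma~\ref{lem:build}, level $k-1$ is full in $x_{t'}$. It is therefore an anchor
at time $t'$, a contradiction.
\end{proof}

\begin{lem}\label{lem:rise}
Let $k$ be an anchor at time $t$.
\begin{enumerate}[label=\alph*)]
\item In step $t$, all correct processes serve those of the levels $k-1,k,k+1$ that
exist.
\item Level $k$ or level $k+1$ is an anchor at time $t+1$.
\item If $k<L$, there is an anchor above $k$ at time $t+4\tau_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Level $k$ has weight at least $0.7$, so all correct processes find it visible. Hence
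$\lambda_i\in\{k,k+1\}$, which gives a).

By a) and Lemma~\ref{lem:stable}~c), level $k$ is stable in $x_{t+1}$. It is still an
anchor unless $M(t+1)>k+1$. In that case, Lemma~\ref{lem:top}~b) shows that
$M(t)=k+1$, that $M(t+1)=k+2$, and that level $k+1$ is stable in $x_t$. Then $k+1$ is
an anchor at time $t$. It is thus stable in $x_{t+1}$, and an anchor at time $t+1$.
This proves b), so the highest anchor never decreases.

If c) fails, then $k$ is the highest anchor at all times from $t$ to $t+4\tau_k$.
Throughout this interval, a) holds and level $k$ is stable. We apply
Lemmas~\ref{lem:stable} and~\ref{lem:build} three times.
\begin{enumerate}
\item If $k\ge1$, all correct processes feed level $k-1$, because they find level $k$
visible. At least $3/4$ of the blocks of level $k$ tick. After $\tau_{k-1}$ steps,
level $k-1$ is full, and it remains full.
\item If $k\ge1$, all correct processes now find level $k-1$ complete and feed level
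$k$, and at least $3/4$ of the blocks of level $k-1$ tick. After $\tau_k$ further
steps, level $k$ is full and remains full. If $k=0$, this is so after one step.
\item In the same way, level $k+1$ is full after $\tau_{k+1}$ further steps.
\end{enumerate}
This takes at most $3.5\,\tau_k$ steps in total. Level $k+1$ is then an anchor, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
We have $400N+\sum_{k<L}4\tau_k\le5\cdot400N$. By Lemmas~\ref{lem:first}
and~\ref{lem:rise}, level $L$ is an anchor at all times from the start of cycle $5N$
on, and all correct processes serve it. By Lemma~\ref{lem:stable}~c), its only block
ticks forever. Hence $\val(y)$ is the same in all views, and it increases by one in
each cycle.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Counting with Four States}

The constant in Theorem~\ref{thm:main} is large. Because the shared clock tolerates
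split executions, its bits can be distributed over different processes. This trades
the number of states for the fraction of faults.

\begin{thm}\label{thm:four}
There is a constant $C$ such that for all $f\ge1$ and $n\ge Cf$, there is an
$f$-resilient $2$-counter for $n$ processes with four states per process and
stabilization time $O(f)$.
\end{thm}

\begin{proof}
Let $N$ be the power of two with $1000f\le N<2000f$. Add to the shared clock for $N$
processes an output bit, which is set to $\val(y)\bmod2$ in the first round of each
cycle and is otherwise unchanged. The result counts cycles modulo $2$ after $5N+1$
cycles, also in split executions. Lemma~\ref{lem:period} turns it into an
$f$-resilient $2$-counter $A$ that is correct in split executions. It stabilizes in
$O(N)$ rounds, and its number $b$ of bits is an absolute constant.

Let $C=2000b$, so that $n\ge bN$. Assign each of the $bN$ state bits of $A$ to a
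different one of the $n$ processes. In every round, a process assembles a vector of
states of $A$ from its view, and updates its bit, if it has one, as $A$ prescribes.
Regard a process of $A$ as faulty if one of its bits is held by a faulty process.
There are at most $f$ such processes, and the remaining bits form a split execution
of $A$.

The second bit of each process is its output. It is set to one plus the majority of
the outputs of $A$ in the assembled vector. These bits count modulo $2$ from one
round after $A$ has stabilized.
\end{proof}

\section{Conclusions and Future Work}

Deterministic synchronous counting can tolerate any fixed fraction of Byzantine
processes below one third, in asymptotically optimal time, with a number of states
that is independent of the network. The construction replicates an agreement
protocol of fixed size. It replaces the recursion of earlier counters by a moving
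window of four levels, each of which can pass the token for its neighbors.

We have not settled the case $n=3f+1$. Our processes decide which levels to serve by
inspecting most blocks of a level. This needs most committees to be sound, and
Lemma~\ref{lem:committees} provides that only with the slack $\varepsilon$. Whether a
constant number of states suffices without any slack remains open. We also do not know
whether two or three states suffice for a linear number of faults.

Finally, our constants are far from practical, and the committees and drivers are
chosen by the probabilistic method. It would be interesting to make these choices
explicit, and to use synthesis tools to shrink the fixed-size components.

\end{document}
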